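\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Dsw}{D_{\mathrm{sw}}}
\newcommand{\Dhf}{D_{\mathrm{hf}}}
\newcommand{\Dtog}{D_{\mathrm{tog}}}
\newcommand{\Dsub}{D_{\mathrm{sub}}}
\DeclareMathOperator{\Cov}{Cov}

\title{\Large\bfseries Approximate Sampling of Graphs with Arbitrary Degree Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The degree interval Markov chain samples graphs whose degrees lie between
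prescribed lower and upper bounds. It uses three local operations: switches,
hinge-flips and toggles. Erdős, Mezei and Miklós proved that it is rapidly
mixing if the intervals are thin (of width at most one) and weakly $P$-stable.
We show that no stability assumption is needed. The chain is rapidly mixing for
all thin intervals, for intervals of any width provided that at most one degree
is prescribed exactly, and for all intervals in the bipartite case. Some
restriction is necessary: already at width two the chain can be reducible, or
irreducible with exponential mixing time. One further operation, subdividing an
edge by an existing vertex, removes the obstruction. The resulting chain is
rapidly mixing for \emph{every} system of degree intervals, and it yields an
FPRAS for the number of realizations.

\bigskip
\noindent\textbf{Keywords} {\small degree intervals, realizations, switch Markov
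chain, rapidly mixing, coupling, Poincaré inequality, approximate counting}
\end{abstract}

\section{Introduction}

In this paper we remove the stability hypothesis from the main theorem of Erdős,
Mezei and Miklós~\cite{EMM}, and we determine how far their other hypothesis,
thinness, can be relaxed. We recall only the closest earlier work; more
background can be found in~\cite{AK,EGMMSS}.

\medskip

The switch Markov chain, whose analysis was initiated by Kannan, Tetali and
Vempala~\cite{KTV}, samples the realizations of one degree sequence. Its rapid
mixing was established in~\cite{EGMMSS} for the $P$-stable sequences of Jerrum
and Sinclair~\cite{JS}. In 2026, Fu, Qin and Wang~\cite{FQW} proved rapid mixing
for all bipartite degree sequences, and a preprint of OpenAI~\cite{OAI} did the
same for all degree sequences of simple graphs.

\medskip

If a network is only partly observed, each degree is known only up to an
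interval. For this situation Rechner, Strowick and Müller-Hannemann~\cite{RSM}
added hinge-flips and toggles to the switches, and showed that the resulting
chain is irreducible on bipartite graphs. Amanatidis and Kleer~\cite{AK} gave a
sampler and an approximate counter for near-regular intervals. They proved that
the degree interval Markov chain itself is rapidly mixing if the intervals are
near-regular and thin, and asked what happens under weaker assumptions. The
theorem of~\cite{EMM} replaces near-regularity by weak $P$-stability, but keeps
thinness. When all lower bounds are zero, the realizations are $b$-matchings,
for which toggles alone have been studied; see~\cite{CG,CCZ}.

\medskip

Our main result (Theorem~\ref{thm:main}) covers all degree intervals. One has to
add a fourth operation, because the natural conjecture that the original chain
always mixes rapidly is false (Theorem~\ref{thm:slow}). The fourth operation can
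be omitted for thin intervals, for bipartite graphs, and whenever at most one of
the intervals is a single point.

\medskip

Like~\cite{AK}, we split the state space according to the degree sequence, in the
spirit of~\cite{MR}. The results of~\cite{FQW,OAI} control each class. The
difficulty is the movement between the classes, whose sizes are unknown and may
differ by exponential factors even between neighbours. We handle it with two
estimates. The first is a Poincaré inequality for the degree sequence of a random
realization (Theorem~\ref{thm:proj}), which we derive from a recursive coupling
of Chen and Gu~\cite{CG}. The second says that neighbouring classes are joined by
a large matching of transitions (Lemma~\ref{lem:match}). Neither estimate
compares the sizes of two classes, and so stability plays no role.

\section{Definitions and Notation}

We follow the terminology of~\cite{EMM}. Graphs are simple and have vertex set
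$[n]=\{1,\dots,n\}$, where $n\ge4$. The degree sequence of $G$ is $\deg_G$, and
$e_i$ is the $i$th unit vector. We write $\G(d)$ for the set of graphs with
degree sequence $d$, and call $d$ \emph{graphic} if $\G(d)\neq\emptyset$.

\begin{definition}
For $\ell\le u$ in $\{0,\dots,n-1\}^n$, let $[\ell,u]$ be the set of integer
vectors $d$ with $\ell\le d\le u$, and let
$\G(\ell,u)=\bigcup_{d\in[\ell,u]}\G(d)$. The \emph{width} of $[\ell,u]$ is
$W=\max_i(u_i-\ell_i)$, and $[\ell,u]$ is \emph{thin} if $W\le1$. A vertex $i$ is
\emph{rigid} if $\ell_i=u_i$.
\end{definition}

\begin{definition}
A family of intervals is \emph{weakly $P$-stable} if there is a polynomial $p$
such that each member satisfies
$\big|\bigcup_{i\ne j}\G(\ell,u+e_i+e_j)\big|\le p(n)\,|\G(\ell,u)|$.
\end{definition}

\begin{definition}
Let $a,b,c,c'$ be distinct vertices. We use four types of operations on a graph $G$.
\begin{itemize}[nosep]
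\item A \emph{switch} produces $G\triangle\{ab,cc',ac,bc'\}$, provided that no degree changes.
\item A \emph{hinge-flip} produces $G\triangle\{ab,bc\}$, provided that exactly one of $ab,bc$ is an edge.
\item A \emph{toggle} produces $G\triangle\{ab\}$.
\item A \emph{subdivision} produces $G\triangle\{ab,ac,bc\}$, provided that the
degrees of $b$ and $c$ do not change. Thus it replaces the edge $bc$ by the path
$bac$, or conversely.
\end{itemize}
\end{definition}

\begin{definition}[The Markov chains]
The \emph{degree interval Markov chain} $\mathbb{G}(\ell,u)$ has state space
$\G(\ell,u)$. It is idle with probability $1/2$. Otherwise it chooses one of the
first three types uniformly, and then a uniform ordered tuple of the appropriate
number of distinct vertices. It performs the operation if this is possible and
the result is in the state space. The \emph{extended chain}
$\mathbb{G}^+(\ell,u)$ is the same, except that it chooses among all four types.
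Given a partition $[n]=U_1\uplus U_2$, the \emph{bipartite chain} is defined like
$\mathbb{G}(\ell,u)$, but its states are the graphs in $\G(\ell,u)$ all of whose
edges join $U_1$ to $U_2$.
\end{definition}

All three chains are lazy and symmetric. We always assume that the state space is
non-empty. For a real function $f$ on a finite set $\Omega$, let $\bar f_\Omega$
be its mean, and put
\[
\V_\Omega(f)=\sum_{G\in\Omega}\big(f(G)-\bar f_\Omega\big)^2 .
\]
If $\Omega$ is a set of graphs, let $\Dsw(f)$ be the sum of $(f(G)-f(G'))^2$ over
the unordered pairs $\{G,G'\}\subseteq\Omega$ that differ by a switch. Define
$\Dhf,\Dtog,\Dsub$ likewise for the other three types. We write
$\tau(\varepsilon)$ for the total variation mixing time.

\begin{theorem}[see {\cite[Proposition~1]{Sin}} and {\cite[Chapters~12 and~13]{LP}}]\label{thm:gap}
Let $P$ be a lazy symmetric chain on $\Omega$. Suppose that
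$\V_\Omega(f)\le R\sum_{\{G,G'\}}P(G,G')(f(G)-f(G'))^2$ for every $f$. Then $P$ is
irreducible, its spectral gap is at least $1/R$, and
$\tau(\varepsilon)\le R(\ln|\Omega|+\ln\varepsilon^{-1})$.
\end{theorem}

The strongest earlier results on $\mathbb{G}(\ell,u)$ are the following two. The
second concerns the case $W=0$.

\begin{theorem}[Erdős, Mezei and Miklós~\cite{EMM}]\label{thm:EMM}
The chain $\mathbb{G}(\ell,u)$ is rapidly mixing on every weakly $P$-stable
family of thin intervals.
\end{theorem}

\begin{theorem}[OpenAI~\cite{OAI}]\label{thm:OAI}
For every graphic $d$, the lazy switch chain on $\G(d)$ satisfies
$\tau(1/4)\le2n^8$.
\end{theorem}

\paragraph{Our contribution.} We prove the following.

\begin{theorem}\label{thm:main}
Let $[\ell,u]$ be any degree sequence interval, let $W$ be its width, and put
$\Lambda=1+30W^2n^2\ln n$. Each of the following chains is irreducible, has
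spectral gap at least $1/(\Lambda n^4)$, and satisfies
$\tau(\varepsilon)\le\Lambda n^4(n^2+\ln\varepsilon^{-1})$:
\begin{enumerate}[label={\rm(\roman*)},nosep]
\item the extended chain $\mathbb{G}^+(\ell,u)$;
\item the chain $\mathbb{G}(\ell,u)$, if $[\ell,u]$ is thin;
\item the chain $\mathbb{G}(\ell,u)$, if at most one vertex is rigid;
\item the bipartite chain.
\end{enumerate}
\end{theorem}

Thus $\tau(1/4)$ is $\mathcal{O}(n^8\log n)$ for thin intervals and
$\mathcal{O}(n^{10}\log n)$ in general. Part~(ii) is Theorem~\ref{thm:EMM}
without its stability hypothesis. In terms of the width and the number of rigid
vertices, parts (ii) and (iii) are best possible.

\begin{theorem}\label{thm:slow}
\begin{enumerate}[label={\rm(\roman*)},nosep]
\item For all $W\ge2$ and $r\ge2$ there is an interval of width $W$ with exactly
$r$ rigid vertices such that $\mathbb{G}(\ell,u)$ is reducible.
\item For every odd $n\ge5$ there is an interval of width $2$ such that
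$\mathbb{G}(\ell,u)$ is irreducible and $\tau(1/4)\ge2^{(n-5)/2}$.
\end{enumerate}
\end{theorem}

We also extend the counting result of~\cite{AK} from near-regular intervals to
all intervals.

\begin{corollary}\label{cor:count}
There is a fully polynomial randomized approximation scheme (FPRAS) for
$|\G(\ell,u)|$, with $\ell$ and $u$ arbitrary.
\end{corollary}

The sequence $(2,2,1,1,0,\dots,0)$ has two realizations and spectral gap
$\Theta(n^{-4})$, so the gap in Theorem~\ref{thm:main} has the optimal order for
$W=0$. For $W\ge1$ we do not know whether the factor $\Lambda$ is needed.
Directed graphs are not treated here.

\section{Bounding the variance over the degree sequences}\label{sec:proj}

In this section $\Gamma$ is an arbitrary graph on $[n]$, and $N(d)$ is the number
of its spanning subgraphs with degree sequence $d$. For a system
$I=(I_w)_{w\in[n]}$ of intervals of integers, $\G_\Gamma(I)$ is the set of
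spanning subgraphs in which the degree of each $w$ lies in $I_w$. The system
$I+e_v$ is obtained by shifting $I_v$ up by one.

\subsection{Shifting one interval}

The next lemma adapts the coupling of Chen and Gu~\cite{CG}. We keep track of the
degrees only, so the number of edges on which the two graphs disagree is irrelevant.

\begin{lemma}\label{lem:coupling}
Suppose that $\G_\Gamma(I)$ and $\G_\Gamma(I+e_v)$ are non-empty. Uniformly random
$X\in\G_\Gamma(I)$ and $Y\in\G_\Gamma(I+e_v)$ can be coupled so that always
\[
\deg_Y-\deg_X=e_v\pm e_w\qquad\text{for some }w\in[n]\text{ (possibly }w=v).
\]
\end{lemma}
\begin{proof}
We use induction on the number of edges of $\Gamma$. If $v$ is isolated in
$\Gamma$, then $0$ lies in both $I_v$ and $I_v+1$. The two sets coincide, and we
take $X=Y$.

Otherwise let $I_v=[\alpha,\beta]$, and consider a uniformly random subgraph for
the system in which $I_v$ is enlarged to $[\alpha,\beta+1]$. Conditioning it on
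$\deg(v)\le\beta$ gives $X$, and conditioning it on $\deg(v)\ge\alpha+1$ gives
$Y$. Hence $\mathbb{E}\deg_X(v)\le\mathbb{E}\deg_Y(v)$, so some edge $vz$ of
$\Gamma$ satisfies $\Pr(vz\in X)\le\Pr(vz\in Y)$. Couple these two events so that
the first implies the second. Given the outcome, $X-vz$ and $Y-vz$ are uniformly
random subgraphs of $\Gamma-vz$ for two feasible systems of intervals.

If $vz$ belongs to both graphs or to neither, the two systems differ by the same
shift at $v$, and induction applies. If $vz$ belongs to $Y$ only, the systems are
$I$ for $X$ and $I-e_z$ for $Y-vz$. Induction at $z$, with the roles of the two
graphs exchanged, gives a coupling with $\deg_X-\deg_{Y-vz}=e_z\pm e_w$. Then
$\deg_Y-\deg_X=e_v\mp e_w$.
\end{proof}

\subsection{The distribution of one degree}

Let $\Omega$ be the set of spanning subgraphs of $\Gamma$ with degree sequence in
$[\ell,u]$, and let $v$ be a non-rigid vertex. For $J\subseteq[\ell_v,u_v]$ put
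$\Omega_J=\{G\in\Omega:\deg_G(v)\in J\}$. Let
\[
p_k=|\Omega_{\{k\}}|\quad(\ell_v\le k\le u_v),\qquad
q_k=p_k+p_{k+1}\quad(\ell_v\le k<u_v).
\]
For parity reasons, every second $p_k$ may vanish. The sequence $(q_k)$, however,
is unimodal up to a factor of two.

\begin{lemma}\label{lem:valley}
If $k\le t\le k'$, then $q_t\ge\frac12\min\{q_k,q_{k'}\}$.
\end{lemma}
\begin{proof}
We may assume that $k<t<k'$ and $q_k,q_{k'}>0$. Choose $\alpha\in\{k,k+1\}$ with
$p_\alpha\ge q_k/2$, and $\beta\in\{k',k'+1\}$ with $p_\beta\ge q_{k'}/2$. It
suffices to show that $q_t\ge\min\{p_\alpha,p_\beta\}$. This is clear if
$\alpha=t$ or $\beta=t+1$, so let $\alpha<t$ and $\beta>t+1$. Put
$L=\sum_{\alpha<s<t}p_s$ and $R=\sum_{t+1<s<\beta}p_s$.

Lemma~\ref{lem:coupling} couples $X\in\Omega_{[\alpha,\beta-1]}$ and
$Y\in\Omega_{[\alpha+1,\beta]}$ so that $\deg_Y(v)\le\deg_X(v)+2$. Thus
$\Pr(\deg_Y(v)\ge t+2)\le\Pr(\deg_X(v)\ge t)$, that is,
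\[
\frac{R+p_\beta}{L+q_t+R+p_\beta}\le\frac{q_t+R}{p_\alpha+L+q_t+R}.
\]
This rearranges to $(L+p_\alpha)(R+p_\beta)\le(L+q_t)(R+q_t)$, which fails if
$q_t$ is smaller than both $p_\alpha$ and $p_\beta$.
\end{proof}

\subsection{The Poincaré inequality}

\begin{definition}
Two integer vectors $d,d'$ are \emph{adjacent}, written $d\sim d'$, if
$\|d-d'\|_1=2$.
\end{definition}

The following proof fixes the coordinates one at a time and pays for each step
with a coupling. This scheme is used, for instance, by Hermon and
Salez~\cite{HS} for Boolean variables.

\begin{theorem}\label{thm:proj}
Let $[\ell,u]$ have width at most $W$, and let $\Omega\ne\emptyset$ be as above.
Every function $F:[\ell,u]\to\mathbb{R}$ satisfies
\begin{equation}\label{eq:proj}
\V_\Omega(F\circ\deg)\le2W^2\sum_{\substack{\{d,d'\}\subseteq[\ell,u]\\ d\sim d'}}
\min\{N(d),N(d')\}\,\big(F(d)-F(d')\big)^2 .
\end{equation}
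\end{theorem}
\begin{proof}
We use induction on the number of non-rigid vertices. If there is none, the left
side is zero. Otherwise fix a non-rigid $v$. Let $\mathcal{E}$ be the part of the
sum in~\eqref{eq:proj} that comes from the pairs with $d_v\ne d'_v$. Let $m_k$
and $M_k$ be the means of $F\circ\deg$ on $\Omega_{\{k\}}$ and
$\Omega_{\{k,k+1\}}$, respectively. Terms that refer to empty sets are omitted
throughout. For every constant $c$,
\[
\V_\Omega(F\circ\deg)\le\sum_k\V_{\Omega_{\{k\}}}(F\circ\deg)+\sum_kp_k(m_k-c)^2 .
\]
By induction, the first sum is paid for by the pairs with $d_v=d'_v$. It remains
to find $c$ with $\sum_kp_k(m_k-c)^2\le2W^2\mathcal{E}$.

Let $J$ be an interval such that $J,J+1\subseteq[\ell_v,u_v]$ and
$\Omega_J,\Omega_{J+1}$ are non-empty. Couple $X\in\Omega_J$ and
$Y\in\Omega_{J+1}$ by Lemma~\ref{lem:coupling}. Their degree sequences $d,d'$ are
either equal, or adjacent with $d_v<d'_v$. The probability of a given pair
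$(d,d')$ is at most
\[
\min\left\{\frac{N(d)}{|\Omega_J|},\frac{N(d')}{|\Omega_{J+1}|}\right\}
\le\frac{\min\{N(d),N(d')\}}{\min\{|\Omega_J|,|\Omega_{J+1}|\}} .
\]
Apply Jensen's inequality to $F(\deg_X)-F(\deg_Y)$, and sum first over all
$J=\{k\}$ and then over all $J=\{t,t+1\}$. A given pair occurs at most once in
the first sum and at most twice in the second. Therefore
\begin{equation}\label{eq:steps}
\sum_k\min\{p_k,p_{k+1}\}(m_k-m_{k+1})^2\le\mathcal{E},\qquad
\sum_t\min\{q_t,q_{t+1}\}(M_t-M_{t+1})^2\le2\mathcal{E}.
\end{equation}

Choose $k^*$ with $q_{k^*}$ maximal, and let $c=M_{k^*}$. By
Lemma~\ref{lem:valley}, $q_t\ge q_k/2$ for every $t$ between $k$ and $k^*$. The
Cauchy--Schwarz inequality and~\eqref{eq:steps} give
\[
q_k(M_k-c)^2\le2|k-k^*|\sum_t\min\{q_t,q_{t+1}\}(M_t-M_{t+1})^2\le4|k-k^*|\,\mathcal{E}.
\]
The index $k$ takes at most $W$ consecutive values, so
$\sum_k|k-k^*|\le W(W-1)/2$. Every element of $[\ell_v,u_v]$ lies in one of the
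sets $\{k,k+1\}$ with $\ell_v\le k<u_v$. Hence
\begin{align*}
\sum_kp_k(m_k-c)^2
&\le\sum_{\ell_v\le k<u_v}\Big(p_k(m_k-c)^2+p_{k+1}(m_{k+1}-c)^2\Big)\\
&=\sum_{\ell_v\le k<u_v}\Big(\frac{p_kp_{k+1}}{q_k}(m_k-m_{k+1})^2+q_k(M_k-c)^2\Big)\\
&\le\mathcal{E}+2W(W-1)\mathcal{E}\le2W^2\mathcal{E}.\qedhere
\end{align*}
\end{proof}

\section{Comparing realizations}

From now on $N(d)=|\G(d)|$. We first work inside one set $\G(d)$, and then between
two of them. Both stages use the following partitions, which underlie the
Curveball trades of~\cite{CBS}.

\begin{definition}
Let $A=\{i,j\}$ be a pair of vertices of $G$. A vertex outside $A$ is
\emph{$A$-private} if it is adjacent to exactly one vertex of $A$, its
\emph{owner}. The \emph{$A$-fibre} of $G$ consists of the graphs obtained by
redistributing the private vertices between $i$ and $j$ without changing how many
each of them owns.
\end{definition}

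If there are $m$ private vertices and $i$ owns $r$ of them, then the fibre is in
bijection with the $r$-subsets of an $m$-set, and $2r-m=d_i-d_j$. The switches
inside the fibre form the Johnson graph $J(m,r)$. The Laplacian eigenvalues of
this graph are $s(m+1-s)$ for $0\le s\le\min\{r,m-r\}$; see~\cite{BH}. Writing
$D_\Phi$ for the part of $\Dsw$ inside a fibre $\Phi$, we thus have
\begin{equation}\label{eq:johnson}
m\,\V_\Phi(f)\le D_\Phi(f).
\end{equation}

\subsection{Stage 1: one degree sequence}

Fix a graphic $d$, and let $\langle f,g\rangle=\sum_{G\in\G(d)}f(G)g(G)$. Let
$E_A$ be the operator that averages over $A$-fibres. It is an orthogonal
projection, and so is $h_A=\Id-E_A$. Put $H=\sum_Ah_A$.

\begin{theorem}[OpenAI~\cite{OAI}]\label{thm:H}
We have $\|Hf\|^2\ge\langle f,Hf\rangle$ for every $f:\G(d)\to\mathbb{R}$.
\end{theorem}

This is the central estimate behind Theorem~\ref{thm:OAI}. As~\cite{OAI} is a
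recent preprint, we include a proof, for which we claim no novelty. The expansion
is Caputo's~\cite{Cap}, Step~1 rests on the three-row inequality of~\cite{FQW},
and the strategy of Steps~2 and~3 is that of~\cite{OAI}.

\begin{proof}
Since $\|Hf\|^2-\langle f,Hf\rangle=\sum_{A\ne B}\langle h_Af,h_Bf\rangle$, it
suffices to show that the intersecting pairs $A,B$ and the disjoint pairs $A,B$
both contribute a non-negative amount.

\medskip\noindent\emph{Step 1: intersecting pairs.}
The pairs whose union is a given triple $T$ contribute
$\|H_Tf\|^2-\langle f,H_Tf\rangle$, where $H_T=\sum_{A\subset T}h_A$. We show that
every positive eigenvalue of $H_T$ is at least $1$.

Say $T=\{1,2,3\}$. Partition $\G(d)$ into cells according to the graph induced
outside $T$ and the number of neighbours in $T$ of each outside vertex. The number
of edges inside $T$ is constant on a cell. Encode a graph in a cell by placing
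labelled items on the vertices of $T$, as follows.
\begin{itemize}[nosep]
\item An outside vertex with one neighbour in $T$ is a positive item, placed on that neighbour.
\item An outside vertex with two neighbours in $T$ is a negative item, placed on the third vertex.
\item If $T$ spans two edges, an extra positive item is placed on their common vertex.
\item If $T$ spans one edge, an extra negative item is placed on the vertex it misses.
\end{itemize}
If $i$ carries $x_i$ positive and $y_i$ negative items, then its degree is
$x_i-y_i$ plus a constant. So the cell consists of all placements with prescribed
differences $\delta_i=x_i-y_i$. The operator $E_{T\setminus\{i\}}$ becomes the
conditional expectation $P_i$ given the set of items on $i$. We have to show that
the eigenvalues of $P=P_1+P_2+P_3$ on functions of mean zero are at most $2$.

We use the following path coupling principle. Suppose that three stochastic
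matrices act on the vertices of a connected graph. Suppose also that for any two
adjacent vertices, the corresponding rows are equal in one of the matrices, and
can be coupled to give equal or adjacent vertices in each of the other two. Then
the sum of the matrices at most doubles Lipschitz constants, so its eigenvalues
with non-constant eigenfunctions are at most $2$.

Permuting items of the same sign commutes with each $P_i$. Hence $P$ preserves the
space of functions of the counts $(x_i,y_i)_i$, and also its orthogonal
complement. We treat the two spaces separately.

The counts are determined by $t_i=\min\{x_i,y_i\}$. The vector $t$ ranges over all
non-negative triples with a fixed sum. Its probability is proportional to
$\prod_iw_i(t_i)$, where $w_i(s)=1/(s!\,(s+|\delta_i|)!)$ is log-concave, and
$P_i$ acts as the conditional expectation given $t_i$. Call two triples adjacent
if they differ by moving one unit, say from coordinate $1$ to coordinate $2$.
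Their $P_3$-rows are equal. Under $P_2$, the pair $(t_1,t_3)$ is resampled with
sum $s$ in one case and with sum $s-1$ in the other. By log-concavity, the
likelihood ratios are monotone, so both $t_1$ and $t_3$ are stochastically larger
for the sum $s$. The quantile coupling of $t_1$ realizes both inequalities, and so
it produces adjacent triples. The case of $P_1$ is symmetric, and the principle
applies.

A function $g$ in the orthogonal complement has mean zero on each class of
placements with given counts. Let $P_i'$ be the conditional expectation given the
items on $i$ and all the counts. Then
$\langle g,P_ig\rangle\le\langle g,P_i'g\rangle$. Within a class, call two
placements adjacent if they differ by a transposition $\sigma$ of two items of the
same sign, lying on $1$ and $2$, say. Their $P_3'$-rows are equal, and their other
rows are coupled by applying $\sigma$. The principle gives
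$\langle g,Pg\rangle\le2\|g\|^2$.

\medskip\noindent\emph{Step 2: two disjoint pairs.}
Let $A=\{i,j\}$ and $B=\{k,k'\}$ be disjoint, and let $Z$ be the set of edges
between them. Let $\theta$ be the involution of $\G(d)$ that replaces $Z$ by the
other perfect matching between $A$ and $B$ if $Z$ is a perfect matching, and does
nothing otherwise. Put $\Pi_{AB}f=(f-f\circ\theta)/2$. For an $A$-fibre $\Phi$, let
$\Phi_B$ be the set of its graphs in which $Z$ is a perfect matching, and let
\[
\eta_{AB}=\sum_{\Phi:\ \Phi_B\ne\emptyset}|\Phi_B|\,\big(\bar f_{\Phi_B}-\bar f_\Phi\big)^2 .
\]
We claim that
\begin{equation}\label{eq:disjoint}
\langle h_Af,h_Bf\rangle\ge\|\Pi_{AB}f\|^2-\tfrac12(\eta_{AB}+\eta_{BA}).
\end{equation}
The map $\theta$ preserves every $A$-fibre and every $B$-fibre. Hence
$\langle h_Af,h_Bf\rangle=\|\Pi_{AB}f\|^2+\langle h_Ag,h_Bg\rangle$, where
$g=f-\Pi_{AB}f$ is $\theta$-invariant. Replacing $f$ by $g$ changes neither
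$\eta_{AB}$ nor $\eta_{BA}$.

Work in a cell determined by the graph outside $A\cup B$, the status of $ij$ and
$kk'$, and the numbers of neighbours in $A$ and in $B$ of each outside vertex. A
graph in the cell is a triple $(Z,S,S')$. Here $S$ is the set of outside
$A$-private vertices owned by $i$, and $S'$ is the set of outside $B$-private
vertices owned by $k$. The only constraints are that $|Z|$, $|S|+\deg_Z(i)$ and
$|S'|+\deg_Z(k)$ have prescribed values. The operator $E_A$ conditions on
$(\deg_Z(k),S')$, and $E_B$ conditions on $(\deg_Z(i),S)$. If $|Z|\ne2$, these two
data are independent. Then $h_A$ and $h_B$ commute, and the cell contributes a
non-negative amount to $\langle h_Ag,h_Bg\rangle$.

Let $|Z|=2$. Let $Q_A$ average over $S$ given $(Z,S')$, and let $Q_B$ average over
$S'$ given $(Z,S)$. We have $E_AQ_A=Q_AE_A=E_A$. Moreover $Q_A$ commutes with
$Q_B$ and $E_B$, because $S$ is independent of $(Z,S')$ once $\deg_Z(i)$ is given.
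The symmetric statements hold for $Q_B$. On the range of $\Id-Q_A$ the operator
$h_A$ is the identity, and on the range of $Q_A(\Id-Q_B)$ so is $h_B$. These two
ranges therefore contribute non-negative amounts, and
$\langle h_Ag,h_Bg\rangle\ge\langle h_AQg,h_BQg\rangle$ on the cell, where
$Q=Q_AQ_B$.

Split the cell into the set $M$ where $Z$ is a perfect matching, the set $R$ where
its two edges meet in $A$, and the set $C$ where they meet in $B$. The function
$Qg$ depends only on $Z$, and it is constant on $M$. Thus $h_AQg$ vanishes on $C$
and equals $\bar g_M-\bar g_{M\cup R}$ on $M$. Likewise $h_BQg$ vanishes on $R$
and equals $\bar g_M-\bar g_{M\cup C}$ on $M$. Their inner product is zero if
$M=\emptyset$, and otherwise it is at least
\[
-\tfrac12|M|\Big((\bar g_M-\bar g_{M\cup R})^2+(\bar g_M-\bar g_{M\cup C})^2\Big).
\]
The $A$-fibres $\Phi\subseteq M\cup R$ are indexed by $S'$, and they all have the
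same $|\Phi|$ and the same $|\Phi_B|$. By Jensen's inequality,
$|M|(\bar g_M-\bar g_{M\cup R})^2$ is at most their contribution to $\eta_{AB}$.
The other term is symmetric, and~\eqref{eq:disjoint} follows.

\medskip\noindent\emph{Step 3: summing over the disjoint pairs.}
By~\eqref{eq:disjoint}, it remains to show that
$\sum_B\eta_{AB}\le\sum_B\|\Pi_{AB}f\|^2$ for every $A$. We check this on an
$A$-fibre $\Phi$ with $m$ private vertices and $|\Phi|>1$. Only pairs $B$ of
private vertices matter. The right side is $\frac12D_\Phi(f)$, which is at least
$\frac m2\V_\Phi(f)$ by~\eqref{eq:johnson}. Let $\xi_B$ be the indicator of
$\Phi_B$, and let $p$ be its mean on $\Phi$. The left side is
$\frac{|\Phi|}p\sum_B\Cov(f,\xi_B)^2$. So it suffices to show that the covariance
matrix of $(\xi_B)_B$ has no eigenvalue above $mp/2$.

As $\sum_B\xi_B$ is constant, we need only consider vectors orthogonal to the
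all-ones vector. Among the three pairs in a triple of private vertices, zero or
two have different owners. Hence $\mathbb{E}\,\xi_B\xi_{B'}=p/2$ for distinct
intersecting $B,B'$. For disjoint $B,B'$ this expectation is some $q\in[0,p]$; put
$q=0$ if $m\le3$. On the vectors in question, the covariance matrix acts as
$(p-q)\Id+(p/2-q)L$, where $L$ is the adjacency matrix of $J(m,2)$. The
eigenvalues of $L$ on these vectors lie in $\{m-4,-2\}$. They give the values
$(m-2)p/2-(m-3)q$ and $q$, both of which are at most $mp/2$.
\end{proof}

\begin{corollary}\label{cor:fixed}
Every $f:\G(d)\to\mathbb{R}$ satisfies $\V_{\G(d)}(f)\le\Dsw(f)$.
\end{corollary}
\begin{proof}
A function in the kernel of $H$ is invariant under switches. It is therefore
constant, since switches connect $\G(d)$~\cite{Hak}. By Theorem~\ref{thm:H}, all
other eigenvalues of $H$ are at least $1$. Thus
\[
\V_{\G(d)}(f)\le\langle f,Hf\rangle=\sum_A\sum_{\Phi}\V_\Phi(f)
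\le\tfrac12\sum_A\sum_\Phi D_\Phi(f),
\]
where $\Phi$ runs over the $A$-fibres. We used~\eqref{eq:johnson} and the fact
that $m\ge2$ if $|\Phi|>1$. A switch lies in an $A$-fibre for exactly two pairs
$A$, the diagonals of its $4$-cycle.
\end{proof}

\subsection{Stage 2: two adjacent degree sequences}

We start with two standard monotonicity properties.

\begin{lemma}\label{lem:mono}
Let $d$ be graphic, and let $i\ne j$.
\begin{enumerate}[label={\rm(\alph*)},nosep]
\item If $d_i>d_j$, then there is an injection $\G(d)\to\G(d-e_i+e_j)$ that maps
each $G$ to a graph of the form $G-ic+jc$ with $c\notin\{i,j\}$.
\item If $d_i\ge d_j$ and $k\notin\{i,j\}$, then a uniformly random $G\in\G(d)$
satisfies $\Pr(ki\in G)\ge\Pr(kj\in G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider an $\{i,j\}$-fibre in which $i$ owns $r$ of the $m$ private vertices.
In~(a) we have $r\ge m-r+1$. The inclusion graph between the $r$-subsets and the
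$(r-1)$-subsets of an $m$-set has degrees $r$ and $m-r+1$ on its two sides. By
Hall's theorem it has a matching that covers the $r$-subsets. Distinct fibres are
mapped into distinct fibres, which proves~(a). In~(b), the two events coincide on
the fibre unless $k$ is private. If $k$ is private, their probabilities are
$r/m\ge(m-r)/m$.
\end{proof}

\begin{definition}
Let $d\sim d'$ be graphic. Join $G\in\G(d)$ to $G'\in\G(d')$ if they differ by one
operation, and let $\nu(d,d')$ be the size of a largest matching in this bipartite
graph. Put $\kappa(d,d')=\min\{N(d),N(d')\}/\nu(d,d')$.
\end{definition}

The operations in question are hinge-flips if $d'-d=e_j-e_i$, toggles if
$d'-d=\pm(e_i+e_j)$ with $i\ne j$, and subdivisions if $d'-d=\pm2e_i$.

\begin{lemma}[Matching lemma]\label{lem:match}
We have $\kappa(d,d')\le1$ in the case of hinge-flips, and $\kappa(d,d')\le n$ in
the other two cases. Moreover, every graphic $d$ satisfies
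\[
\sum_{d'\sim d,\ d'\text{ graphic}}\kappa(d,d')\le5n^2\ln n .
\]
\end{lemma}
\begin{proof}
\emph{Hinge-flips.} Let $d'=d-e_i+e_j$. Then $d_i>d_j$ or $d'_j>d'_i$, so
Lemma~\ref{lem:mono}(a) gives a matching that covers one of the two sides. These
neighbours of $d$ contribute at most $n^2$ to the sum.

\medskip\noindent\emph{Toggles.} Fix $i$ and a sign, and consider
$d'=d\pm(e_i+e_j)$. Denote the smaller of $d,d'$ by $x$ and the larger by $x'$.
Note that $x_i$ does not depend on $j$. Toggling $ij$ gives a matching of size
\[
C=|\{G\in\G(x):ij\notin G\}|=|\{G'\in\G(x'):ij\in G'\}| .
\]
List the vertices other than $i$ in non-increasing order of their values in $d$,
and let $j$ have $r$ predecessors. For either sign, each predecessor $a$ has
$x_a\ge x_j$, and each of the $n-2-r$ successors $a$ has $x'_a\le x'_j$. We use
Lemma~\ref{lem:mono}(b) to bound the expected number of neighbours of $i$ in
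$\G(x)$, and the expected number of its non-neighbours in $\G(x')$. This gives
\[
(r+1)\Big(1-\frac C{N(x)}\Big)\le x_i,\qquad
(n-1-r)\Big(1-\frac C{N(x')}\Big)\le n-2-x_i .
\]
If $r\ge x_i$, the first inequality yields $C\ge N(x)(1+r-x_i)/n$. If $r<x_i$, the
second yields $C\ge N(x')(1+x_i-r)/n$. In both cases
\[
\kappa(d,d')\le\frac n{1+|r-x_i|}.
\]
Different vertices $j$ have different values of $r$, so the sum over $j$ is at most
$n(1+2\ln n)$. Summing over $i$ and the sign counts each $d'$ twice. Hence these
neighbours contribute at most $n^2(1+2\ln n)$.

\medskip\noindent\emph{Subdivisions.} Let $\{d,d'\}=\{x,x'\}$ with $x'=x+2e_i$.
Call a vertex $b\ne i$ \emph{heavy} if $x_b>x_i$, and \emph{light} otherwise.

Suppose that there are more than $x_i$ heavy vertices. In every $G\in\G(x)$, one
of them is not adjacent to $i$. So some heavy $b$ is non-adjacent to $i$ in at
least $N(x)/n$ realizations. To these graphs apply the injection of
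Lemma~\ref{lem:mono}(a), which replaces an edge $bc$ by $ic$, and then add $ib$.
The composite map is injective, and it is a subdivision.

Suppose now that there are at most $x_i$ heavy vertices. In every $G'\in\G(x')$,
the vertex $i$ has a light neighbour. So some light $b$ is adjacent to $i$ in at
least $N(x')/n$ realizations. Since $x'_i>x'_b$, we may apply to these graphs the
injection that replaces an edge $ic$ by $bc$, and then delete $ib$. Again we get a
matching of subdivisions.

Thus $\kappa(d,d')\le n$, and these neighbours contribute at most $2n^2$. The
total is at most $n^2(4+2\ln n)\le5n^2\ln n$, as $n\ge4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $\Omega=\G(\ell,u)$ and $f:\Omega\to\mathbb{R}$. For graphic $d\in[\ell,u]$,
let $F(d)$ be the mean of $f$ on $\G(d)$, and let $\V_d=\V_{\G(d)}(f)$. Put
$F(d)=0$ for the other $d$. Then
\begin{equation}\label{eq:split}
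\V_\Omega(f)=\sum_d\V_d+\V_\Omega(F\circ\deg).
\end{equation}
Let $d\sim d'$ be graphic members of $[\ell,u]$. Let $D_{d,d'}$ be the sum of
$(f(G)-f(G'))^2$ over the pairs $G\in\G(d)$, $G'\in\G(d')$ that differ by one
operation. For each such pair,
\[
(F(d)-F(d'))^2\le3\Big((F(d)-f(G))^2+(f(G)-f(G'))^2+(f(G')-F(d'))^2\Big).
\]
Summing this over a largest matching gives
\[
\min\{N(d),N(d')\}\,(F(d)-F(d'))^2\le3\kappa(d,d')\big(\V_d+D_{d,d'}+\V_{d'}\big).
\]
By Theorem~\ref{thm:proj} with $\Gamma=K_n$ and Lemma~\ref{lem:match},
\[
\V_\Omega(F\circ\deg)\le6W^2\Big(5n^2\ln n\sum_d\V_d+\Dhf+n\Dtog+n\Dsub\Big).
\]
Corollary~\ref{cor:fixed} gives $\sum_d\V_d\le\Dsw$. With~\eqref{eq:split} we obtain
\begin{equation}\label{eq:key}
\V_\Omega(f)\le\Lambda\Dsw+6W^2\big(\Dhf+n\Dtog+n\Dsub\big).
\end{equation}

A given switch is proposed by $8$ ordered tuples, and a given operation of any
other type by $2$. Each available type is chosen with probability at least $1/8$.
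As $n\ge4$, every transition between distinct states has probability at least
$n^{-4}$, and every toggle has probability at least $n^{-3}$. Also
$\ln|\Omega|\le n^2$. By Theorem~\ref{thm:gap}, it is therefore enough to prove
\begin{equation}\label{eq:goal}
\V_\Omega(f)\le\Lambda\big(\Dsw+\Dhf+n\Dtog+\Dsub\big)
\end{equation}
in case (i), and the same inequality without $\Dsub$ in the other cases.

\paragraph{Case (i).} Inequality~\eqref{eq:goal} follows from~\eqref{eq:key},
because $6W^2n\le\Lambda$.

\paragraph{Case (ii).} A subdivision changes a degree by two. For a thin interval,
therefore, $\Dsub=0$.

\paragraph{Case (iii).} Let $G$ and $G'=G-bc+ab+ac$ be states that differ by a
subdivision. One of $b$ and $c$ is not rigid, say $b$. If $\deg_G(b)>\ell_b$, let
$G''=G-bc+ac$. Otherwise $\deg_G(b)<u_b$, and we let $G''=G+ab$. In both cases
$G''\in\Omega$, since the degree of $a$ in $G''$ lies between its degrees in $G$
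and $G'$. The path $G,G'',G'$ consists of one hinge-flip and one toggle.

Given the hinge-flip, the subdivision is determined by which of the two routes was
taken and which of the two vertices with changed degree is $a$. Given the toggle,
we need to know $c$ as well. So each hinge-flip is used at most $4$ times and each
toggle at most $4n$ times. Hence $\Dsub\le8\Dhf+8n\Dtog$, and~\eqref{eq:key} gives
\[
\V_\Omega(f)\le\Lambda\Dsw+6W^2(1+8n)\big(\Dhf+n\Dtog\big)\le\Lambda\big(\Dsw+\Dhf+n\Dtog\big).
\]

\paragraph{Case (iv).} Let $d$ have a realization with bipartition $(U_1,U_2)$,
and obtain $\tilde d$ by adding $|U_1|-1$ to the entries indexed by $U_1$. In any
realization of $\tilde d$, the degree sums over $U_1$ and $U_2$ differ by
$|U_1|(|U_1|-1)$. This forces $U_1$ to be a clique and $U_2$ to be independent. So
adding a clique on $U_1$ is a bijection from the bipartite realizations of $d$ to
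$\G(\tilde d)$.

An operation between two graphs of this form changes only pairs between $U_1$ and
$U_2$. It is thus an operation between the bipartite graphs, and it is not a
subdivision. Consequently Corollary~\ref{cor:fixed} and Lemma~\ref{lem:match} hold
for bipartite realizations. Repeating the proof of~\eqref{eq:key} with $\Gamma$
the complete bipartite graph on $(U_1,U_2)$, we obtain~\eqref{eq:key} with
$\Dsub=0$.\hfill$\qed$

\section{Proofs of Theorem~\ref{thm:slow} and Corollary~\ref{cor:count}}

Both examples exploit the fact that no transition of $\mathbb{G}(\ell,u)$ changes
a degree by two. The second is built on a half-graph, a standard source of
non-stable degree sequences~\cite{EGyMMS}.

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
(i) Let $t=W+1$. Take a set $K$ of $t$ vertices with interval $[t+3,\,t+3+W]$ and
a set $S$ of $t$ vertices with interval $[0,1]$. Add a vertex $a$ with interval
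$[t,t+2]$, two rigid vertices $b,c$ of degree $t+1$, and $r-2$ rigid vertices of
degree $0$. In any realization, the degree sum over $K$ is at least $t(t+3)$ and
at most $t(t-1)+3t+t=t(t+3)$. Hence $K$ is a clique joined completely to
$\{a,b,c\}$, every vertex of $S$ has exactly one neighbour, which lies in $K$, and
every vertex of $K$ has degree $t+3$. The set $\{a,b,c\}$ then induces either the
edge $bc$ or the path $bac$, and both possibilities occur. So there are exactly
two graphic sequences in the interval, and they differ by $2e_a$. The chain is
reducible.

\medskip

(ii) Let $n=2t+1$. Define $G_0$ on the vertices $a,k_1,\dots,k_t,s_1,\dots,s_t$ as
follows: $\{a,k_1,\dots,k_t\}$ is a clique, $s_p$ is adjacent to $k_q$ exactly when
$q\le p$, and there are no other edges. Let $x=\deg_{G_0}$. Removing
$k_1,s_1,k_2,s_2,\dots$ in turn always removes a dominating or an isolated vertex,
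so $\G(x)=\{G_0\}$. Give $a$ the interval $[t-1,t+1]$ and $k_1$ the interval
$[n-2,n-1]$, and make every other vertex rigid with its degree in $G_0$. By
parity, the only possible degree sequences are $x$ and $x^\pm=x-e_{k_1}\pm e_a$.

Take any $1=q_0<q_1<\dots<q_z\le t$. In $G_0$, replace $k_{q_h}s_{q_h}$ by
$k_{q_{h+1}}s_{q_h}$ for every $0\le h<z$. If we now delete $k_{q_z}a$, we get a
realization of $x^-$. If instead we replace $k_{q_z}s_{q_z}$ by $as_{q_z}$, we get
a realization of $x^+$. Different choices give different graphs, so
$N(x^\pm)\ge2^{t-1}$. For $z=0$ the two graphs differ from $G_0$ by a toggle and a
hinge-flip, respectively. As switches connect each $\G(x^\pm)$, the chain is
irreducible.

Let $\Omega'$ be the smaller of $\G(x^+)$ and $\G(x^-)$. Every transition that
leaves $\Omega'$ ends in $G_0$. The chain is symmetric and lazy, so the
probabilities of these transitions sum to at most $1/2$. Hence the bottleneck
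ratio of $\Omega'$ is at most $1/(2|\Omega'|)$. The mixing time $\tau(1/4)$ is at
least a quarter of the reciprocal of this ratio~\cite[Theorem~7.4]{LP}, so
$\tau(1/4)\ge|\Omega'|/2\ge2^{t-2}$.
\end{proof}

\begin{remark}
Stability does not rescue the original chain. Let $\ell=(2,\dots,2)$ and
$u=(4,2,\dots,2)$, with $n\ge5$. The graphic members of $[\ell,u]$ are $\ell$ and
$u$, so $\mathbb{G}(\ell,u)$ is reducible. Yet these intervals are weakly
$P$-stable. Indeed, every graphic member of $[\ell,u+e_i+e_j]$ is obtained from
$\ell$ or $u$ by raising zero or two entries by one, and sequences of bounded
degree are $P$-stable~\cite{JS}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
In polynomial time one can find a member of $\G(\ell,u)$ or decide that there is
none~\cite{Gab}. Starting from it, Theorem~\ref{thm:main}(i) gives almost uniform
samples. So it suffices to write $|\G(\ell,u)|$ as a product of polynomially many
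probabilities and reciprocals of probabilities, each probability being at least
$1/(2n)$ and estimable by sampling.

For a non-rigid vertex $v$, sampling finds a value that the degree of $v$ takes
with probability at least $1/(2n)$. We estimate this probability and make $v$
rigid with that degree. After at most $n$ rounds, it remains to estimate $N(d)$
for a graphic $d$.

Suppose that $d\ne0$, and disregard the vertices of degree $0$. Choose distinct
vertices $i$ of minimum degree and $j$ of maximum degree, and let $d'=d-e_i-e_j$.
Let $C$ be the number of realizations of $d$ that contain $ij$. This is also the
number of realizations of $d'$ that avoid $ij$. By Lemma~\ref{lem:mono}(b), the
vertex $j$ is a most likely neighbour of $i$ in $\G(d)$, so $C/N(d)\ge1/n$. In
particular $d'$ is graphic. In a realization of $d'$ the vertex $j$ has a
non-neighbour, and by the same lemma $i$ is a most likely one. So
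$C/N(d')\ge1/n$. These two probabilities determine $N(d)/N(d')$. After at most
$\binom n2$ such steps we reach the zero sequence, which has one realization.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AK} G.~Amanatidis and P.~Kleer. Approximate sampling and counting of
graphs with near-regular degree intervals. arXiv:2110.09068.

\bibitem{BH} A.~E.~Brouwer and W.~H.~Haemers. \emph{Spectra of Graphs}. Springer, 2012.

\bibitem{Cap} P.~Caputo. On the spectral gap of the Kac walk and other binary
collision processes. \emph{ALEA} 4 (2008), 205--222.

\bibitem{CBS} C.~J.~Carstens, A.~Berger and G.~Strona. A unifying framework for
fast randomization of ecological networks with fixed (node) degrees.
\emph{MethodsX} 5 (2018), 773--780.

\bibitem{CCZ} X.~Chen, Z.~Chen and X.~Zhang. Degree-free spectral independence for
log-concave Holant measures. arXiv:2609.18835.

\bibitem{CG} Z.~Chen and Y.~Gu. Fast sampling of $b$-matchings and $b$-edge covers.
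\emph{Proc.\ SODA} (2024). arXiv:2304.14289.

\bibitem{EGMMSS} P.~L.~Erdős, C.~Greenhill, T.~R.~Mezei, I.~Miklós, D.~Soltész and
L.~Soukup. The mixing time of switch Markov chains: a unified approach.
\emph{European J.\ Combin.} 99 (2022), 103421.

\bibitem{EGyMMS} P.~L.~Erdős, E.~Győri, T.~R.~Mezei, I.~Miklós and D.~Soltész.
Half-graphs, other non-stable degree sequences, and the switch Markov chain.
\emph{Electron.\ J.\ Combin.} 28(3) (2021), P3.7.

\bibitem{EMM} P.~L.~Erdős, T.~R.~Mezei and I.~Miklós. Approximate sampling of graphs
with near-$P$-stable degree intervals. arXiv:2204.09493.

\bibitem{FQW} W.~Fu, Q.~Qin and G.~Wang. Spectral gap for the binary fixed-margin
swap chain. arXiv:2606.22636.

\bibitem{Gab} H.~N.~Gabow. An efficient reduction technique for degree-constrained
subgraph and bidirected network flow problems. \emph{Proc.\ STOC} (1983), 448--456.

\bibitem{Hak} S.~L.~Hakimi. On realizability of a set of integers as degrees of the
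vertices of a linear graph II. Uniqueness. \emph{J.\ SIAM} 11 (1963), 135--147.

\bibitem{HS} J.~Hermon and J.~Salez. Modified log-Sobolev inequalities for
strong-Rayleigh measures. \emph{Ann.\ Appl.\ Probab.} 33 (2023), 1501--1514.

\bibitem{JS} M.~Jerrum and A.~Sinclair. Fast uniform generation of regular graphs.
\emph{Theoret.\ Comput.\ Sci.} 73 (1990), 91--100.

\bibitem{KTV} R.~Kannan, P.~Tetali and S.~Vempala. Simple Markov-chain algorithms for
generating bipartite graphs and tournaments. \emph{Random Structures Algorithms} 14
(1999), 293--308.

\bibitem{LP} D.~A.~Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}, second
edition. American Mathematical Society, 2017.

\bibitem{MR} R.~Martin and D.~Randall. Disjoint decomposition of Markov chains and
sampling circuits in Cayley graphs. \emph{Combin.\ Probab.\ Comput.} 15 (2006),
411--448.

\bibitem{OAI} OpenAI. Polynomial mixing of the switch chain for every graphical
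degree sequence. Preprint, 25 September 2026, \texttt{github.com/openai/math}.

\bibitem{RSM} S.~Rechner, L.~Strowick and M.~Müller-Hannemann. Uniform sampling of
bipartite graphs with degrees in prescribed intervals. \emph{J.\ Complex Networks} 6
(2018), 833--858.

\bibitem{Sin} A.~Sinclair. Improved bounds for mixing rates of Markov chains and
multicommodity flow. \emph{Combin.\ Probab.\ Comput.} 1 (1992), 351--370.

\end{thebibliography}
}

\end{document}
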